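\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{\bf Entwining maps, Hopf algebra actions and integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every module algebra over a semisimple Hopf algebra is shown to be fully integral, hence Schelter integral, over its invariants. This answers a question of S.~Montgomery, with no restriction on the algebra or on the base field. The same is proven for any finite dimensional Hopf algebra acting with surjective trace, in particular for faithfully flat Hopf--Galois extensions. The degree of integrality depends only on the dimension of the Hopf algebra. The proof rests on a numerical invariant which the entwining map cannot increase.
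\end{abstract}

\section{Introduction}

A commutative ring is integral over the fixed ring of any finite group of automorphisms. A notion of integrality suited to non-commutative rings was proposed by W.~Schelter \cite{Sch}. An element $x$ is integral over a subring $R$ in his sense if some power $x^m$ is a sum of products $t_0xt_1\cdots xt_r$ with $t_j\in R$ and $r<m$. R.~Par\'e and W.~Schelter \cite{PS} proved that square matrices over any ring are integral over that ring. M.~Lorenz and D.~S.~Passman \cite{LP} established a stronger property in several variables, called full integrality, for finite normalizing extensions.

For fixed rings, the abelian case was treated by Passman \cite{Pas1}. Then D.~Quinn \cite{Q1} proved that a ring is fully integral over the fixed ring of any finite group of invertible order. The analogous statement is known also for gradings by finite groups and for inner actions of semisimple Hopf algebras, see \cite{Pas1,Q1,Q2}. This led S.~Montgomery (\cite{Mon}, Section 4.3) to the following question.
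\begin{quote}
{\em If a semisimple Hopf algebra $H$ acts on an algebra $A$, is $A$ Schelter integral over the subalgebra $A^H$ of invariants?}
\end{quote}
The commutative case is covered by the work of S.~Zhu \cite{Zhu} and S.~Skryabin \cite{Sk1}. M.~S.~Eryashkin \cite{Er} gave a positive answer when $A$ satisfies a polynomial identity, $H$ is also cosemisimple and the field is algebraically closed. A survey of the subject is given in \cite{Sk3}. To our knowledge the question has remained open for general $A$.

In this paper it is answered in the affirmative, in the stronger form of full integrality and in every characteristic (Theorem \ref{semisimple}). In fact semisimplicity is needed only to make the trace map $A\to A^H$ surjective. Theorem \ref{main} applies to any finite dimensional Hopf algebra acting with surjective trace. Consequently every smash product $R\# H$, and every faithfully flat $H$-Galois extension of $R$, is fully integral over $R$ (Corollary \ref{galois}). The degree is bounded in terms of $\dim H$ alone, but the proof gives no explicit value for the bound.

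The proofs for groups go back to the induction of Par\'e and Schelter, which removes one row and column of a matrix at a time. It applies because a group algebra is a sum of one dimensional coalgebras. For a general Hopf algebra a different tool is needed. Ours involves a map which also appears in the work of G.~B\"ohm \cite{Bohm}. There the axioms of a bialgebroid are expressed by saying that $a\ot b\mapsto a_{(1)}b\ot a_{(2)}$ is an entwining map in the sense of \cite{BM}, the Hopf property is expressed by the invertibility of a Galois map, and duality is studied by dualizing the entwining map.

In Section \ref{sec:density} we use this entwining map to let $H$-modules act on pairs consisting of a vector space $Z$ and a subspace of $\Hom(H,Z)$. Invertibility and duality together imply that the action cannot increase a certain density. In Section \ref{sec:simple} the density replaces dimension counting for infinite dimensional simple modules. The outcome is applied in Section \ref{sec:ess} to the endomorphism algebra of an injective module, and yields a statement on essential extensions. Integrality is deduced from it in Section \ref{sec:int}.

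\section{Preliminaries}\label{sec:prelim}

The standard facts on Hopf algebras recalled here can be found in \cite{Mon}.

We work over an arbitrary field $k$, to which unadorned $\ot$ and $\Hom$ refer. Algebras are unital unless stated otherwise, and $J(A)$ is the Jacobson radical of $A$. A set of linear maps with a common domain is called {\em separating} if their kernels intersect in zero.

The letter $H$ stands for a Hopf algebra of finite dimension $n$, with coproduct $h\mapsto h_{(1)}\ot h_{(2)}$, counit $\epsilon$ and antipode $S$. The antipode is bijective. The algebra $H$ is Frobenius, so every finite dimensional $H$-module embeds in a free module of finite rank. We fix a non-zero left integral $\Lambda$, so that $h\Lambda=\epsilon(h)\Lambda$. It is unique up to a scalar, and $H$ is semisimple if and only if $\epsilon(\Lambda)\neq0$.

Let $\M$ be the monoidal category of left $H$-modules. The invariants of an object $V$ are denoted by $V^H$. The object $H\ot V$ is always a free $H$-module. For a finite dimensional $X$ in $\M$, let $X^*$ and ${}^*X$ be the linear dual with the actions $h\xi=\xi(S(h)\,-)$ and $h\xi=\xi(S^{-1}(h)\,-)$, respectively. The evaluation $X^*\ot X\to k$ and the coevaluation $k\to{}^*X\ot X$ are $H$-linear.

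A {\em module algebra} is a monoid $A$ in $\M$. Its {\em trace} is the $A^H$-bimodule map $A\to A^H$, $a\mapsto\Lambda\cdot a$. The trace is surjective if and only if $\Lambda\cdot c=1$ for some $c\in A$.

We write $\M_A$ for the category of right $A$-modules in $\M$. Its objects are the left $H$-modules and right $A$-modules $M$ in which
\begin{equation}\label{equiv}
h(va)=(h_{(1)}v)(h_{(2)}\cdot a),\qquad\text{hence}\qquad
(hv)a=h_{(1)}\big(v\,(S(h_{(2)})\cdot a)\big).
\end{equation}
The words {\em subobject} and {\em morphism} refer to both structures, while {\em $A$-submodule} and {\em $A$-linear} refer only to the action of $A$. The category $\M_A$ is the category of left modules over the ring $A^{\rm op}\#H^{\rm cop}$. Thus it has injective hulls, and its non-zero finitely generated objects have simple quotients. The subobject generated by an element $v$ is $(Hv)A$. In particular simple objects are finitely generated over $A$. For $V$ in $\M$ and $M$ in $\M_A$, the $H$-module $V\ot M$ is an object of $\M_A$, with $A$ acting on the second factor.

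The forgetful functor from $\M_A$ to right $A$-modules has the left adjoint
$$
\Ind W=H\ot W,\qquad g(h\ot w)=gh\ot w,\qquad (h\ot w)a=h_{(1)}\ot w\,(S(h_{(2)})\cdot a).
$$
Since $\Ind$ is exact, injective objects of $\M_A$ are injective $A$-modules.

For $M,M'$ in $\M_A$ the space $\Hom_A(M,M')$ is an $H$-module, with
\begin{equation}\label{hom}
(h\cdot f)(v)=h_{(1)}f(S(h_{(2)})v),\qquad\text{hence}\qquad
f(S(h)v)=S(h_{(1)})\big((h_{(2)}\cdot f)(v)\big).
\end{equation}
Its invariants are the morphisms $M\to M'$. Composition and evaluation are $H$-linear. Therefore $E=\End_A(M)$ is a module algebra and $M$ is an $E$-$A$-bimodule in $\M$. This gives a right exact functor $-\ot_EM:\M_E\to\M_A$.

\begin{defi}
Let $R\subseteq B$ be rings, not necessarily unital. An {\em $R$-monomial} in $b_1,\dots,b_m\in B$ is a product of some of the $b_i$ and of at least one element of $R$, in any order and with repetitions allowed. Its {\em degree} is the number of factors $b_i$. The ring $B$ is {\em fully integral of degree $m$} over $R$ if every product $b_1\cdots b_m$ is a sum of $R$-monomials in $b_1,\dots,b_m$ of degree less than $m$.
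\end{defi}

Putting $b_1=\dots=b_m$ shows that full integrality implies Schelter integrality.

\begin{ex}
Let $\sigma$ be an automorphism of order two of an algebra of characteristic different from two, and let $t_i=\frac12(b_i+\sigma(b_i))$. Then
$$
b_1b_2=t_1b_2+b_1t_2+\big((b_1-t_1)(b_2-t_2)-t_1t_2\big),
$$
and the last summand is invariant. So the algebra is fully integral of degree two over its invariants.
\end{ex}

\section{The entwining map and the density of pairs}\label{sec:density}

For a Hopf algebra, the entwining map of \cite{Bohm} extends to any $H$-module $X$ as $H\ot X\to X\ot H$, $h\ot x\mapsto h_{(1)}x\ot h_{(2)}$. Dualizing the factor $H$ we obtain, for any vector space $Z$, the map
\begin{equation}\label{psi}
\psi_{X,Z}:X\ot\Hom(H,Z)\to\Hom(H,X\ot Z),\qquad
\psi_{X,Z}(x\ot\varphi)(h)=h_{(1)}x\ot\varphi(h_{(2)}).
\end{equation}
It is natural with respect to $H$-linear maps in $X$ and linear maps in $Z$. By counitality and coassociativity it obeys the entwining identities
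\begin{equation}\label{entw}
\psi_{k,Z}={\rm id},\qquad \psi_{X\ot Y,Z}=\psi_{X,Y\ot Z}\circ(X\ot\psi_{Y,Z}).
\end{equation}
Moreover it is bijective. Indeed, identifying its domain with $\Hom(H,X\ot Z)$, it sends $F$ to $h\mapsto(h_{(1)}\ot Z)F(h_{(2)})$. The inverse sends $F$ to $h\mapsto(S(h_{(1)})\ot Z)F(h_{(2)})$.

\begin{defi}
A {\em pair} $P=(Z,N)$ consists of a vector space $Z$ and a subspace $N\subseteq\Hom(H,Z)$. It is {\em finite} if $\dim Z<\infty$. A {\em morphism of pairs} $(Z,N)\to(Z',N')$ is a linear map $f:Z\to Z'$ with $f\circ N\subseteq N'$. The {\em degree} of a finite dimensional subspace $Z_0\subseteq Z$ and the {\em density} of $P$ are
$$
\deg Z_0=\dim\big(N\cap\Hom(H,Z_0)\big),\qquad
d(P)=\sup_{0<\dim Z_0<\infty}\frac{\deg Z_0}{\dim Z_0}.
$$
For $Z=0$ we put $d(P)=0$.
\end{defi}

Clearly $0\leq d(P)\leq n$. For an $H$-module $X$ we define the pair
$$
X\ot P=\big(X\ot Z,\ \psi_{X,Z}(X\ot N)\big).
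$$
This is functorial in both $X$ and $P$. By (\ref{entw}) we have $k\ot P=P$ and $(X\ot Y)\ot P=X\ot(Y\ot P)$.

\begin{lemma}\label{elem}
Let $P=(Z,N)$ and $P'=(Z',N')$ be pairs.
\begin{itemize}
\item[i)] For a morphism $f:P\to P'$ and a finite dimensional $Z_0\subseteq Z$,
$$\deg Z_0\leq\deg(Z_0\cap\ker f)+\deg f(Z_0).$$
\item[ii)] If there is a finite separating set of morphisms $P\to P'$, then $d(P)\leq d(P')$.
\end{itemize}
\end{lemma}

\begin{proof}
Composition with $f$ maps $N\cap\Hom(H,Z_0)$ into $N'\cap\Hom(H,f(Z_0))$, with kernel $N\cap\Hom(H,Z_0\cap\ker f)$. This proves $i)$. For a separating set $f_1,\dots,f_r$ put $Z_i=Z_{i-1}\cap\ker f_i$, so that $Z_r=0$. Repeated use of $i)$ gives
$$
\deg Z_0\leq\sum_i\deg f_i(Z_{i-1})\leq d(P')\sum_i\dim f_i(Z_{i-1})=d(P')\dim Z_0. \qedhere
$$
\end{proof}

\begin{prop}\label{slope}
For a finite pair $P$ and a finite dimensional $H$-module $X$ we have $d(X\ot P)\leq d(P)$.
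\end{prop}

\begin{rem}
The density is an analogue of the maximal slope of Harder and Narasimhan \cite{HN}. Proposition \ref{slope} parallels the preservation of semistability under finite \'etale covers. In Hopf algebra theory, the choice of an extremal ratio of ranks is a main step in Skryabin's projectivity theorem \cite{Sk2}.
\end{rem}

\begin{proof}[Proof of Proposition \ref{slope}]
Let $P=(Z,N)$ with $Z\neq0$, and put $\lambda=d(H\ot P)$. Every finite dimensional $H$-module $Y$ has a finite separating set of $H$-linear maps to $H$. Tensoring them with $Z$, we obtain from Lemma \ref{elem} $ii)$ that
\begin{equation}\label{allY}
d(Y\ot P)\leq\lambda\qquad\text{for all such }Y.
\end{equation}
It remains to prove $\lambda\leq d(P)$.

Since $H\ot P$ is finite, there is a non-zero $Z_0\subseteq H\ot Z$ with $\deg Z_0=\lambda\dim Z_0$. Consider the subspace $Z_1=H^*\ot Z_0$ in the pair $H^*\ot(H\ot P)=(H^*\ot H)\ot P$. The injectivity of $\psi$ gives
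$$\deg Z_1\geq n\deg Z_0=\lambda\dim Z_1.$$
The evaluation induces a morphism of pairs $f:(H^*\ot H)\ot P\to P$, and $f(Z_1)\neq0$ because $Z_0\neq0$. By Lemma \ref{elem} $i)$, and by (\ref{allY}) for $Y=H^*\ot H$,
$$
\deg f(Z_1)\geq\deg Z_1-\deg(Z_1\cap\ker f)\geq\lambda\dim Z_1-\lambda\dim(Z_1\cap\ker f)=\lambda\dim f(Z_1).
$$
Hence $d(P)\geq\lambda$.
\end{proof}

\begin{cor}\label{mono}
Let $P=(Z,N)$ and $P'=(Z',N')$ be any pairs, $X$ any $H$-module and $f:X\ot P\to P'$ a morphism of pairs. If the maps $f(x\ot-):Z\to Z'$, for $x\in X$, form a separating set, then $d(P)\leq d(P')$.
\end{cor}

\begin{proof}
Let $Z_0\subseteq Z$ be finite dimensional. As $X$ is the directed union of its finite dimensional submodules, one of them, say $X_0$, is already separating on $Z_0$. Put $Z_0'=f(X_0\ot Z_0)$ and consider the finite pairs
$$P_0=(Z_0,N\cap\Hom(H,Z_0)),\qquad P_0'=(Z_0',N'\cap\Hom(H,Z_0')).$$
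Then $f$ restricts to a morphism $X_0\ot P_0\to P_0'$. Composing with the coevaluation we get a morphism
$$
P_0\to{}^*X_0\ot X_0\ot P_0\to{}^*X_0\ot P_0',
$$
which is injective by the choice of $X_0$. Lemma \ref{elem} $ii)$ and Proposition \ref{slope} give $d(P_0)\leq d(P_0')\leq d(P')$. Now take the supremum over $Z_0$.
\end{proof}

\section{The Galois map and simple objects}\label{sec:simple}

In this section $A$ is an arbitrary module algebra.

Let $M$ be a non-zero semisimple object of $\M_A$. Put $E=\End_A(M)$ and $D=E^H$, and consider the Galois map
$$
\kappa:E\ot M\to\Hom(H,M),\qquad \kappa(f\ot v)(h)=(h\cdot f)(v).
$$
For a subspace $Y\subseteq E$ let $d(Y)$ denote the density of the pair $(M,\kappa(Y\ot M))$.

\begin{lemma}\label{key}
With this notation the following hold.
\begin{itemize}
\item[i)] If $X\subseteq E$ is a separating $H$-submodule and $Y,Y'\subseteq E$ are subspaces with $XY'\subseteq Y$, then $d(Y')\leq d(Y)$.
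\item[ii)] If $Y\subseteq E$ is a right $D$-submodule with $Y\cap D=0$, then $d(Y+k1)\geq d(Y)+1$.
\item[iii)] If $Y\subseteq E$ is a separating $H$-submodule with $YY\subseteq Y$ and $YD\subseteq Y$, then $Y\cap D\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
$i)$ For $x\in X$, $y\in Y'$ and $v\in M$ we have $(h_{(1)}\cdot x)\big((h_{(2)}\cdot y)(v)\big)=\kappa(xy\ot v)(h)$. Thus the evaluation $X\ot M\to M$ is a morphism of pairs
$$X\ot(M,\kappa(Y'\ot M))\to(M,\kappa(Y\ot M)),$$
and Corollary \ref{mono} applies.

$ii)$ The space $\kappa(1\ot M)$ consists of the maps $h\mapsto\epsilon(h)v$. Its intersection with $\Hom(H,Z_0)$ has dimension $\dim Z_0$ for each finite dimensional $Z_0\subseteq M$. So it suffices to show that $\kappa(Y\ot M)\cap\kappa(1\ot M)=0$.

Suppose that $\sum_{i=1}^r(h\cdot y_i)(v_i)=\epsilon(h)v$ for all $h\in H$, where $y_i\in Y$ and $v\neq0$. Let $y:M^r\to M$ be the $A$-linear map with components $y_i$, and let ${\bf v}=(v_1,\dots,v_r)$. By (\ref{hom}) and the bijectivity of $S$ we have $y(h{\bf v})=hv$ for all $h$. By (\ref{equiv}), the restriction of $y$ to the subobject $G=(H{\bf v})A$ of $M^r$ is then $H$-linear. It is therefore a non-zero morphism $G\to M$ between semisimple objects. Hence there is a morphism $s:M\to G$ such that $y\circ s$ is a non-zero morphism. The components $s_i$ of $s$ lie in $D$, so
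$$0\neq y\circ s=\sum_iy_is_i\in Y\cap D,$$
which is a contradiction.

$iii)$ We have $Y(Y+k1)\subseteq Y$, so $d(Y+k1)\leq d(Y)$ by $i)$. Since $d(Y)$ is finite, $ii)$ shows that $Y\cap D\neq0$.
\end{proof}

By (\ref{hom}), the intersection of the kernels of the elements of an $H$-submodule of $\Hom_A(M,M')$ is a subobject of $M$. Consequently,
\begin{equation}\label{sep}
\text{if $M$ is simple, every non-zero $H$-submodule of $\Hom_A(M,M')$ is separating.}
\end{equation}

\begin{defi}
For simple objects of $\M_A$ we write $M\preceq M'$ if $\Hom_A(M,M')\neq0$. A simple object $M$ is {\em final} if $M\preceq M'$ implies $M'\preceq M$.
\end{defi}

The relation $\preceq$ is reflexive, and it is transitive by (\ref{sep}).

\begin{prop}\label{simple}
Let $M$ be a simple object of $\M_A$, let $E=\End_A(M)$, and let $D$ be the division algebra $E^H$.
\begin{itemize}
\item[i)] The only $H$-stable right ideals of $E$ are $0$ and $E$.
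\item[ii)] $E$ is finite dimensional as a right vector space over $D$.
\item[iii)] There is a final simple object $M'$ with $M\preceq M'$.
\end{itemize}
\end{prop}

\begin{rem}
A finiteness statement of the type $ii)$ was proven by Bergen, Cohen and Fischman \cite{BCF} for irreducible actions on algebras of finite Goldie rank. Here the density takes over the role of that rank.
\end{rem}

\begin{proof}[Proof of Proposition \ref{simple}]
$i)$ A non-zero $H$-stable right ideal is separating by (\ref{sep}). By Lemma \ref{key} $iii)$ it contains a non-zero, hence invertible, element of $D$.

$ii)$ Let $\mathcal Y$ be the set of right $D$-subspaces of $E$ which have finite codimension and meet $D$ in zero. It is not empty. Put $\beta=\inf\{d(Y)\mid Y\in\mathcal Y\}$ and choose $Y\in\mathcal Y$ with $d(Y)<\beta+1$. The finite dimensional algebra $H$ acts on $E$ by right $D$-linear maps. So the $D$-subspace $\{x\in E\mid H\cdot x\subseteq Y\}$ has finite codimension, and it is enough to show that it is zero.

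Suppose that it contains some $x\neq0$. Then $X=H\cdot x$ is contained in $Y$, is finite dimensional over $k$, and is separating by (\ref{sep}). Left multiplications are right $D$-linear, so
$$Y'=\{y\in Y\mid Xy\subseteq Y\}$$
belongs to $\mathcal Y$. Since $X(Y'+k1)\subseteq Y$, Lemma \ref{key} gives
$$
\beta+1\leq d(Y')+1\leq d(Y'+k1)\leq d(Y),
$$
contrary to the choice of $Y$.

$iii)$ Suppose that there is no such $M'$. Then there are simple objects $M=M_0,M_1,M_2,\dots$ with $M_i\preceq M_{i+1}$ and $M_{i+1}\not\preceq M_i$. By transitivity they are pairwise non-isomorphic. So every morphism from the semisimple object $\widetilde M=\bigoplus_iM_i$ to itself is diagonal. Consider
$$
Y=\bigoplus_{i<j}\Hom_A(M_i,M_j)\ \subseteq\ \End_A(\widetilde M).
$$
This $H$-submodule is separating by (\ref{sep}). It is closed under products and under right multiplication by diagonal maps, and it contains no non-zero diagonal map. This contradicts Lemma \ref{key} $iii)$ for $\widetilde M$.
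\end{proof}

\begin{prop}\label{length}
Let $M$ be a final simple object of $\M_A$. Then $H\ot M$ has finite length in $\M_A$, and each of its composition factors $M'$ satisfies $M\preceq M'$.
\end{prop}

\begin{proof}
Let $E=\End_A(M)$. By Proposition \ref{simple} $ii)$ the object $H\ot E$ of $\M_E$ has finite length. The right exact functor $-\ot_EM$ takes it to $H\ot M$. Hence $H\ot M$ has a finite filtration whose factors are quotients of objects $L\ot_EM$, with $L$ simple in $\M_E$. We show that each non-zero $L\ot_EM$ is a simple object $M'$ with $M\preceq M'$.

As $L$ is finitely generated over $E$ and $M$ over $A$, the object $L\ot_EM$ is finitely generated. So there is an epimorphism $q:L\ot_EM\to M'$ onto a simple object. The map
$$
L\to\Hom_A(M,M'),\qquad l\mapsto\hat l=q(l\ot_E-),
$$
is a non-zero morphism in $\M_E$. It is therefore injective, and $M\preceq M'$.

Since $M$ is final, $\Hom_A(M',M)\neq0$. The composites $\hat l\circ g$, with $l\in L$ and $g\in\Hom_A(M',M)$, span an $H$-stable right ideal of $\End_A(M')$. It is non-zero, because the maps $\hat l$ form a separating set by (\ref{sep}). By Proposition \ref{simple} $i)$ we can write ${\rm id}_{M'}=\sum_i\hat l_i\circ g_i$.

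For any $l\in L$, the elements $l$ and $\sum_il_i\,(g_i\circ\hat l)$ of $L$ have the same image in $\Hom_A(M,M')$, so they are equal. Thus
$$
l\ot_Ev=\sum_il_i\ot_Eg_i\big(q(l\ot_Ev)\big)\qquad\text{for all } l\in L,\ v\in M.
$$
This shows that $q$ is injective.
\end{proof}

\section{Stable ideals and essential extensions}\label{sec:ess}

In this section $A$ is a module algebra and $B$ is an $H$-stable two-sided ideal of $A$.

\begin{prop}\label{radical}
If the trace of $A$ is surjective and $B^H\subseteq J(A^H)$, then $B\subseteq J(A)$.
\end{prop}

\begin{proof}
Suppose that $WB\neq0$ for a simple right $A$-module $W$. The object $\Ind W$ is generated by any non-zero element of $1\ot W$. So it has a simple quotient $M_0$, and $W$ embeds in $M_0$ as an $A$-module. In particular $M_0B\neq0$.

By Proposition \ref{simple} $iii)$ there is a final simple object $M$ with $M_0\preceq M$. The free $H$-module $H\ot M$ has non-zero invariants. By Proposition \ref{length} and the left exactness of taking invariants, it has a composition factor $M'$ with $M'^H\neq0$, and $M_0\preceq M\preceq M'$. Since $\Hom_A(M_0,M')$ is separating, $M_0B\neq0$ implies $M'B\neq0$. As $M'B$ is a subobject, $M'B=M'$.

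Take a non-zero $v\in M'^H$. Then $vA=M'$, hence $vB=M'B=M'$. Choose $c\in A$ with $\Lambda\cdot c=1$, and $b\in B$ with $vc=vb$. Applying $\Lambda$ to this equality and using the invariance of $v$, we get $v=v(\Lambda\cdot b)$. But $\Lambda\cdot b\in B^H\subseteq J(A^H)$, so $1-\Lambda\cdot b$ is invertible. Thus $v=0$, a contradiction.
\end{proof}

For a right $A$-module $Q$ let $Q[B]$ denote the $A$-submodule $\{v\in Q\mid vB=0\}$. If $Q$ is an object of $\M_A$, then $Q[B]$ is a subobject, by the second formula in (\ref{equiv}). The next statement needs no assumption on the trace of $A$.

\begin{prop}\label{essential}
Let $Q$ be an object of $\M_A$. If $Q[B]$ has non-zero intersection with every non-zero subobject of $Q$, then it has non-zero intersection with every non-zero $A$-submodule of $Q$.
\end{prop}

\begin{rem}
This is a relative of the essential form of Maschke's theorem for crossed products by finite groups \cite{Pas2}. The proof uses the classical relation between essential kernels and the radical of the endomorphism ring of an injective module.
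\end{rem}

\begin{proof}[Proof of Proposition \ref{essential}]
The hypothesis passes from $Q$ to its injective hull in $\M_A$, and the conclusion passes back. So we may assume that $Q$ is a non-zero injective object. Then it is also an injective $A$-module. Put $E=\End_A(Q)$.

First we show that the trace of $E$ is surjective. The map $Q\to H\ot Q$, $v\mapsto\Lambda\ot v$, is a monomorphism in $\M_A$, so it has a retraction $r$. Define $c\in E$ by $c(v)=r(1\ot v)$. Then
$$(h\cdot c)(v)=r\big(h_{(1)}\ot h_{(2)}S(h_{(3)})v\big)=r(h\ot v),$$
and hence $\Lambda\cdot c={\rm id}_Q$.

Every element of $E$ maps the subobject $Q[B]$ into itself. Therefore
$$C=\{f\in E\mid f(Q[B])=0\}$$
is an $H$-stable two-sided ideal of $E$. Let $f\in C^H$. The kernel of the morphism $1-f$ meets $Q[B]$ in zero, so it is zero. The image of $1-f$ is then an injective subobject containing $Q[B]$. It has a complement in $\M_A$, which meets $Q[B]$ in zero and so vanishes. Thus $1-f$ is invertible in $E^H$. This proves $C^H\subseteq J(E^H)$. Proposition \ref{radical}, applied to $E$ and $C$, gives $C\subseteq J(E)$.

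Finally let $K$ be an $A$-submodule with $K\cap Q[B]=0$. The projection $K\oplus Q[B]\to K$ extends to an $A$-linear endomorphism $f$ of $Q$, which lies in $C$. The map $1-f$ is invertible and vanishes on $K$. Hence $K=0$.
\end{proof}

For a right $A^H$-module $W$, let $\Hom_{A^H}(A,W)$ be the space of right $A^H$-linear maps. It is a right $A$-module via $(\varphi a)(a')=\varphi(aa')$.

\begin{cor}\label{coind}
Assume that the trace of $A$ is surjective. Let $W$ be a right $A^H$-module having an essential submodule $W_0$ with $W_0B^H=0$. Then every non-zero $A$-submodule of $\Hom_{A^H}(A,W)$ contains a non-zero element annihilated by $B$.
\end{cor}

\begin{proof}
The action $(h\varphi)(a)=\varphi(S(h)\cdot a)$ makes $Q=\Hom_{A^H}(A,W)$ an object of $\M_A$, since
$$
\big((h_{(1)}\varphi)(h_{(2)}\cdot a)\big)(a')
=\varphi\big((S(h_{(2)})h_{(3)}\cdot a)(S(h_{(1)})\cdot a')\big)
=\varphi\big(a\,(S(h)\cdot a')\big)=\big(h(\varphi a)\big)(a').
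$$
By Proposition \ref{essential} it suffices to consider a non-zero subobject $K$ of $Q$. The elements $\varphi(1)$, for $\varphi\in K$, form an $A^H$-submodule of $W$. It is non-zero because $\varphi(a)=(\varphi a)(1)$. So there is $\varphi\in K$ with $0\neq\varphi(1)\in W_0$. The element $\varphi'=S^{-1}(\Lambda)\varphi$ of $K$ is given by
$$
\varphi'(a)=\varphi(\Lambda\cdot a)=\varphi(1)\,(\Lambda\cdot a).
$$
It is non-zero since the trace is surjective. It is annihilated by $B$ since $\Lambda\cdot(ba)\in B^H$ for $b\in B$ and $a\in A$.
\end{proof}

\section{Integrality over the invariants}\label{sec:int}

We first prove a form of integrality in which the degree may depend on the elements. The maximality argument is modelled on the treatment of T-nilpotent ideals that goes back to Bass \cite{Bass}.

\begin{prop}\label{sequence}
Let $A$ be a module algebra with surjective trace, $B$ an $H$-stable ideal of $A$, and $U$ any subalgebra of $A$ containing $A^H$. For every sequence $x_1,x_2,\dots$ in $B\cap U$ there is an $m\geq1$ such that $x_1\cdots x_m\in UB^HU$.
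\end{prop}

\begin{proof}
Put $I=UB^HU$ and $w_m=x_1\cdots x_m$, and suppose that no $w_m$ lies in $I$. By Zorn's lemma there is a right ideal $L$ of $A$ which is maximal subject to
\begin{equation}\label{avoid}
w_m\notin L+I\qquad\text{for all }m\geq1.
\end{equation}
Then $A/L\neq0$, and by maximality
\begin{equation}\label{contains}
\text{every non-zero $A$-submodule of $A/L$ contains a class $w_m-u+L$ with $m\geq1$, $u\in I$.}
\end{equation}

The right $A^H$-module $W_0=(U+L)/(I+L)$ is annihilated by $B^H$. Let $W$ be its injective hull over $A^H$. The projection $(U+L)/L\to W_0$ extends to an $A^H$-linear map $f:A/L\to W$. From it we obtain the $A$-linear map
$$
\Phi:A/L\to\Hom_{A^H}(A,W),\qquad \Phi(v)(a)=f(va).
$$
For $v=w_m-u+L$ with $u\in I$, the element $\Phi(v)(1)=f(v)$ is the class of $w_m$ in $W_0$. It is non-zero by (\ref{avoid}). Hence $\Phi$ is injective, by (\ref{contains}).

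Corollary \ref{coind}, applied to the image of $\Phi$, now shows that the submodule $(A/L)[B]$ is non-zero. By (\ref{contains}) it contains a class $w_m-u+L$ with $u\in I$. Multiplying by $x_{m+1}\in B$ we get $w_{m+1}-ux_{m+1}\in L$. Since $ux_{m+1}\in I$, this contradicts (\ref{avoid}).
\end{proof}

\begin{theorem}\label{main}
For every $n\geq1$ there is an integer $m=m(n)\geq 1$ with the following property. Let $H$ be a Hopf algebra of dimension $n$ over any field, $A$ an $H$-module algebra with surjective trace, and $B$ an $H$-stable ideal of $A$. Then for all $b_1,\dots,b_m\in B$ the product $b_1\cdots b_m$ is a finite sum of terms
\begin{equation}\label{terms}
t_0\,b_{i_1}\,t_1\cdots b_{i_r}\,t_r,\qquad 0\leq r<m,\quad 1\leq i_1<\dots<i_r\leq m,
\end{equation}
where all $t_j$ belong to $A^H$ and at least one of them belongs to $B^H$. In particular $A$ is fully integral of degree $m(n)$ over $A^H$.
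\end{theorem}

\begin{proof}
First we find an $m$ for a fixed $H$. Take the free $H$-module with basis $c,x_1,x_2,\dots$. Let $F$ be the quotient of its tensor algebra by the ideal generated by the invariant element $\Lambda c-1$. Then $F$ is a module algebra with surjective trace. It is graded by the free monoid on letters $\xi_1,\xi_2,\dots$, where $Hx_i$ has degree $\xi_i$ and $Hc$ has the empty word as its degree. The action of $H$ preserves the grading, so $F^H$ is a graded subalgebra.

Let $F_+$ be the $H$-stable ideal spanned by the components of non-empty degree. Let $U$ be the subalgebra generated by $F^H$ and the $x_i$. By Proposition \ref{sequence} we have $x_1\cdots x_m\in UF_+^HU$ for some $m$. That is, $x_1\cdots x_m$ is a sum of products
$$t_0x_{i_1}t_1\cdots x_{i_r}t_r$$
with homogeneous $t_j\in F^H$, at least one of which lies in $F_+$. We may discard the products whose degree is not $\xi_1\cdots\xi_m$. The remaining ones satisfy $i_1<\dots<i_r\leq m$ and $r<m$.

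Given $A$, $B$ and $b_1,\dots,b_m$, there is an $H$-linear algebra map $F\to A$ which sends $c$ to an element of trace one, $x_i$ to $b_i$ for $i\leq m$, and the other $x_i$ to zero. It takes $F^H$ into $A^H$ and $F_+^H$ into $B^H$. This gives the required expression for $b_1\cdots b_m$. Multiplying on the right by further elements of $B$, we see that the assertion for $H$ holds with every larger $m$ as well.

It remains to choose $m$ independently of $H$ and of the field. If this is impossible, then for every $j\geq1$ there is an $n$-dimensional Hopf algebra $H_j$, over a field $k_j$, for which the assertion fails in all degrees up to $j$. Fix a non-principal ultrafilter. The ultraproduct $H$ of the $H_j$ is an $n$-dimensional Hopf algebra over the ultraproduct of the $k_j$, and non-zero left integrals of the $H_j$ define one of $H$. Let $m$ be the degree found above for this $H$.

For $j\geq m$ choose $A_j$, $B_j$ and $b_{j,1},\dots,b_{j,m}$ violating the assertion for $H_j$ in degree $m$. Their ultraproducts are an $H$-module algebra $A$ with surjective trace, an $H$-stable ideal $B$, and elements $b_1,\dots,b_m\in B$. So $b_1\cdots b_m$ is a sum of terms (\ref{terms}). This sum involves finitely many coefficients, and the invariance of each is expressed by $n$ equations. By \L o\'s's theorem an expression of the same form holds in $A_j$ for almost all $j$, which is a contradiction.
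\end{proof}

The answer to Montgomery's question is the implication $i)\Rightarrow iii)$ of the next theorem.

\begin{theorem}\label{semisimple}
For a Hopf algebra $H$ of finite dimension $n$ over any field, the following are equivalent.
\begin{itemize}
\item[i)] $H$ is semisimple.
\item[ii)] Every $H$-module algebra, with or without unit, is fully integral of degree $m(n)$ over its invariants.
\item[iii)] Every unital $H$-module algebra is Schelter integral over its invariants.
\end{itemize}
\end{theorem}

\begin{rem}
The implication $iii)\Rightarrow i)$ is elementary. It shows that the assumption on the trace cannot be dropped from Theorem \ref{main}. The tensor algebra of $H$ was used for a similar purpose by Bahturin and Linchenko \cite{BL}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{semisimple}]
$i)\Rightarrow ii)$ Let $B$ be a module algebra, possibly without unit. Adjoin an invariant unit to obtain $A=k\oplus B$. The scalar $\epsilon(\Lambda)^{-1}$ has trace one, so Theorem \ref{main} applies. Since $A^H=k\oplus B^H$, each term (\ref{terms}) is a sum of $B^H$-monomials of degree $r<m(n)$.

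$ii)\Rightarrow iii)$ Take all the $b_i$ equal.

$iii)\Rightarrow i)$ Let $A=\bigoplus_{j\geq0}H^{\ot j}$ be the tensor algebra of the regular module. For $j\geq1$ the $H$-module $H^{\ot j}$ is free, so its invariants are $\Lambda\cdot H^{\ot j}$. Let $H$ act trivially on the polynomial algebra $k[z]$. The algebra map $A\to k[z]$ given in degree one by $h\mapsto\epsilon(h)z$ is $H$-linear and surjective. If $\epsilon(\Lambda)=0$, it takes $A^H$ into $k$. Then $iii)$ would make $z$ algebraic over $k$. Hence $\epsilon(\Lambda)\neq0$.
\end{proof}

Finally we turn to Galois extensions. Let $A$ be a right $H$-comodule algebra with coinvariant subalgebra $R$. Recall that $R\subseteq A$ is {\em $H$-Galois} if the map $A\ot_RA\to A\ot H$, $a\ot_Ra'\mapsto aa'_{(0)}\ot a'_{(1)}$, is bijective.

\begin{cor}\label{galois}
Let $H$ be any Hopf algebra of finite dimension $n$. If $R\subseteq A$ is an $H$-Galois extension and $A$ is faithfully flat as a right $R$-module, then $A$ is fully integral of degree $m(n)$ over $R$. The same holds for every smash product $A=R\#H$.
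\end{cor}

\begin{proof}
The dual Hopf algebra acts on $A$ by $\xi\cdot a=a_{(0)}\xi(a_{(1)})$, with invariants $R$. Let $\lambda$ be a non-zero left integral in it. By Theorem \ref{main} it suffices to show that $\lambda\cdot A=R$. In a smash product this follows from $\lambda\cdot(1\#h)=\lambda(h)1$.

In the Galois case, composing the Galois map with $A\ot\lambda$ shows that
$$A\ot_RA\to A,\qquad a\ot_Ra'\mapsto a(\lambda\cdot a'),$$
is surjective. Thus $A\ot_R(R/\lambda\cdot A)=0$, and faithful flatness gives $\lambda\cdot A=R$.
\end{proof}

\end{document}
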